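\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\large\bf Accretion Regular at Both Horizons of a Quantum-Corrected Schwarzschild Black Hole Surrounded by Quintessence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Kazakov-Solodukhin correction replaces the center of the Schwarzschild black hole by a 2-sphere, and Kiselev's quintessence term adds a cosmological horizon. Accretion onto this black hole has been treated as a steady process, but no steady flow is regular on both future horizons. Here we construct exact flows of a test fluid with $p=\omega\rho$ that are regular from the central 2-sphere, through both horizons, to arbitrarily large radii. Their velocity is stationary, they have two sonic points, and their density decays as $e^{-\lambda t}$. They exist for every non-extremal black hole of the family and every $0<\omega<1$, and we characterize the infimum of the possible rates $\lambda$. Under an explicit monotonicity condition the flow is unique, analytic, and nonlinearly asymptotically stable against radial perturbations. For a small black hole with a cosmological constant and $\omega\neq2/3$, we obtain an analytic flow that joins Michel accretion to the Hubble flow, and we find the first correction to its decay rate in closed form. On the central 2-sphere the radial velocity and the density are finite, while the expansion of the fluid diverges.\\
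\\
\textbf{PACS:} 97.10.Gz, 04.20.Dw, 04.70.-s, 95.36.+x\\
\textbf{Key Words:} Accretion, Black Hole Physics, Quintessence, Cosmological Horizon, Stability.
\end{abstract}

\tableofcontents

\section{Introduction}

Quantum effects are expected to modify the interior of a black hole. Kazakov and Solodukhin \cite{KS} quantized the spherically symmetric fluctuations of the metric and found a deformed Schwarzschild geometry that ends on a 2-sphere of Planckian radius $a$. Berry, Simpson and Visser \cite{BSV} later stressed that the metric is finite on this sphere but the curvature is not.

At large distances the geometry is affected by dark energy. Kiselev \cite{Kiselev} modeled this by a power-law term in the metric function, with the cosmological constant as a special case. Shahjalal \cite{Shahjalal} combined the two modifications into what is now called the Kazakov-Solodukhin-Kiselev (KSK) black hole. This family contains the Schwarzschild-de Sitter and Kiselev black holes.

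The theory of steady spherical accretion is due to Bondi \cite{Bondi} and Michel \cite{Michel}. Moncrief \cite{Moncrief} proved linear stability of the Michel flow. Chaverra and Sarbach \cite{CS} proved its existence and uniqueness on a large class of asymptotically flat black holes; see \cite{BC} for a recent generalization. Steady flows with a cosmological horizon were studied in \cite{MMK,Ficek,JY}. Nozari, Hajebrahimi and Saghafi \cite{NHS} considered the KSK black hole and concluded that the radial velocity and the energy density are finite at $r=a$. They used a large-$r$ truncation of the metric and left the integration constants free.

The steady theory meets an obstruction when there are two horizons. Mach, Malec and Karkowski \cite{MMK} found that the transonic isothermal solutions in Schwarzschild-de Sitter spacetime have infinite density at one of them. The fluid is therefore cut off at a finite radius. The corresponding stability result \cite{MM} is linear and assumes that the perturbation vanishes at the cutoff. For a scalar field, Chadburn and Gregory \cite{CG} achieved regularity on both horizons by allowing time dependence, at leading order in a slow-roll expansion. We are not aware of such a solution of the nonlinear Euler equations with $0<\omega<1$.

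In this paper we construct these solutions on the untruncated KSK metric. We use the invariance of the fluid equations under a time translation combined with a rescaling of the density. This differs from the self-similarity used for primordial black holes \cite{CH}, since the metric is not rescaled. Section \ref{S2} proves existence for all parameters (Theorem \ref{T1}). Section \ref{S3} proves uniqueness and nonlinear stability under a monotonicity condition (Theorem \ref{T2}). Section \ref{S4} treats small black holes (Theorem \ref{T3}). All three theorems include the case $a=0$. Section \ref{S5} compares the results with steady accretion, and Section \ref{S6} summarizes them.

\section{Accretion onto the KSK Black Hole}\label{S2}

\subsection{Introduction to the KSK Geometry}

In geometrized units the line element is
\begin{equation}\label{metric}
ds^2=g\,dt^2-\frac{dr^2}{g}-r^2d\Omega^2,\qquad
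g(r)=\frac{\sqrt{r^2-a^2}}{r}-\frac{2M}{r}-\sigma r^{q}.
\end{equation}
Here $M>0$, $a\geq0$, $\sigma>0$ and $q=-(3\omega_q+1)$. We take $-1\leq\omega_q<-\frac13$, so that $0<q\leq2$. As in \cite{NHS}, the cases $\omega_q=-1$ and $\omega_q=-\frac23$ are called RNKSK and IKSK. For $r>a$ the binomial series gives the convergent representation
\begin{equation}\label{series}
g=1-\sum_j e_jr^{p_j},\qquad e_j\geq0,\qquad p_j\in\{q,-1,-2,-4,-6,\dots\}.
\end{equation}

The function $rg$ is strictly concave and is negative at both ends of $(a,\infty)$. We assume that the black hole is non-extremal, meaning that $g$ is positive somewhere. Then $g$ has exactly two zeros, both simple: the event horizon $r_e$ and the cosmological horizon $r_c>r_e$. Their surface gravities are $\kappa_e=g'(r_e)/2$ and $\kappa_c=-g'(r_c)/2$, where a prime denotes $d/dr$.

The tortoise coordinate, $dx=dr/g$, maps the static region $r_e<r<r_c$ onto the real line. Let $\mathcal M$ be this region extended to $a<r\leq r_e$ in the chart $(t+x,r)$ and to $r\geq r_c$ in the chart $(t-x,r)$. Thus $\mathcal M$ contains both future horizons.

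For a fluid with $p=\omega\rho$ and $0<\omega<1$, the geometry will enter through the function
\begin{equation}\label{G}
G=\frac{1-\omega}{2}\,g'-\frac{2\omega g}{r},\qquad
G(r_e)=(1-\omega)\kappa_e,\quad G(r_c)=-(1-\omega)\kappa_c .
\end{equation}

\begin{lemma}\label{L1}
(i) $\kappa_c<\kappa_e$. (ii) In the static region, $G'<0$ wherever $G\geq0$. (iii) $G'$ has at most two zeros, and the set where $G'>0$ is an interval, possibly empty.
\end{lemma}

\begin{proof}
(i) If $F(r_e)=F(r_c)=0$ and $F'''>0$, the trapezoid inequality for the convex function $F'$ gives $F'(r_e)+F'(r_c)>0$. By Eq. \eqref{series} we may take $F=g$ if $q\geq1$, and $F=rg$ if $q<1$. In the second case we get $r_e\kappa_e>r_c\kappa_c$, which suffices.

(ii) We have
\[
rG'=\tfrac12(1-\omega)(rg')'-2\omega g'-G .
\]
Here $(rg')'=-\sum e_jp_j^2r^{p_j-1}<0$, and $G\geq0$ implies $g'>0$.

(iii) From Eq. \eqref{series},
\begin{equation}\label{Gprime}
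r^2G'=2\omega-\sum_je_j(1-p_j)\Big[2\omega-\tfrac12(1-\omega)p_j\Big]r^{p_j}.
\end{equation}
The terms with $p_j<0$ are increasing and concave in $\ln r$. Depending on the sign of the term with $p_j=q$, the whole expression is strictly increasing or strictly concave in $\ln r$.
\end{proof}

\subsection{Basic Dynamical Equations}

We neglect the self-gravity of the fluid. Its sound speed is $c=\sqrt\omega$. Put $n=\rho^{1/(1+\omega)}$ and $h=\rho^{\omega/(1+\omega)}$. Conservation of $T^{\mu\nu}=(\rho+p)u^\mu u^\nu-pg^{\mu\nu}$ is equivalent to $(nu^\mu)_{;\mu}=0$ together with $u^\mu\partial_{[\mu}(hu_{\nu]})=0$. For a radial flow let $U=u^r$ and $E=u_t$. Wherever $g\neq0$, the equations become
\begin{equation}\label{euler}
\partial_t(r^2nE)+g\,\partial_r(r^2nU)=0,\qquad
\partial_t(hU)+g\,\partial_r(hE)=0,\qquad E^2-U^2=g .
\end{equation}
They are unchanged when $\rho$ is multiplied by a constant, so they admit the ansatz
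\begin{equation}\label{ansatz}
U=U(r),\qquad E=E(r),\qquad \partial_t\rho=-\lambda\rho .
\end{equation}

By a \emph{regular flow} we mean a $C^1$ solution of this form on all of $\mathcal M$, with $\rho>0$ and $u^\mu$ future directed. A future-directed timelike vector has $U=-E<0$ on the future event horizon and $U=E>0$ on the future cosmological horizon. For $\lambda=0$ the flux $r^2nU$ is constant and cannot change sign. Hence no steady flow is regular, which is the obstruction seen in \cite{MMK}.

We shall use the abbreviations
\begin{equation}
\mu=\frac{\omega\lambda}{1+\omega},\qquad m=\frac{(1-\omega)\mu}{c}.
\end{equation}

\subsection{Dynamical Parameters}

In the static region write $E=\sqrt g\cosh\chi$ and $U=\sqrt g\sinh\chi$. Then $v=\tanh\chi$ is the velocity measured by static observers. The second of Eqs. \eqref{euler} reads $\partial_x\ln(hE)=\mu v$, and so
\begin{equation}\label{rho}
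\rho=\rho_0\,e^{-\lambda\tau}E^{-(1+\omega)/\omega},\qquad \tau=t-\int v\,dx ,
\end{equation}
with a constant $\rho_0>0$. The first of Eqs. \eqref{euler} then becomes
\begin{equation}\label{Jr}
J'=\frac{\mu}{\omega}\,r^2E^{-(1+\omega)/\omega},\qquad J\equiv r^2UE^{-1/\omega}.
\end{equation}
Equivalently,
\begin{equation}\label{Jx}
J=W\Psi(v),\qquad J_x=\frac\mu\omega\,W S(v),
\end{equation}
where
\[
W=r^2g^{-\frac{1-\omega}{2\omega}},\qquad
\Psi=v(1-v^2)^{\frac{1-\omega}{2\omega}},\qquad
S=(1-v^2)^{\frac{1+\omega}{2\omega}} .
\]
The function $\Psi$ is increasing on $[-c,c]$ and has its maximum $\Psi_c$ at $v=c$. We also write $S_c=S(c)$ and $\chi_c=\operatorname{artanh}c$. Since $W_x=-GW/\omega$, Eq. \eqref{Jx} is the single equation
\begin{equation}\label{ode}
(\omega-v^2)\,\chi_x=N\equiv\mu(1-v^2)+vG .
\end{equation}

The next lemma reduces the problem on $\mathcal M$ to this equation.

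\begin{lemma}\label{L2}
Let $\chi$ be a $C^k$ ($k\geq1$) or analytic solution of Eq. \eqref{ode} on the whole line, with $\liminf_{|x|\to\infty}\chi/x>0$. Then it extends to a regular flow of the same class on $\mathcal M$.
\end{lemma}

\begin{proof}
As $x\to\infty$, both $1-v$ and $r_c-r$ are exponentially small. By Eq. \eqref{ode}, so is $\chi_x-\kappa_c$. Thus $\chi-\kappa_cx$ converges. Since $ge^{2\kappa_cx}$ has a positive limit, $U$ and $E$ tend to the same finite positive value. In the same way $-U$ and $E$ have a common finite positive limit at $r_e$.

Solving Eqs. \eqref{euler} and \eqref{ansatz} for the radial derivatives gives
\begin{align}
(U^2-\omega E^2)\,U'&=U\Big(\frac{2\omega E^2}{r}-\frac{g'}2\Big)-\mu E,\label{Ueq}\\
(U^2-\omega E^2)\,E'&=\omega E\Big(\frac{2U^2}{r}-\frac{g'}2\Big)-\mu U,\label{Eeq}\\
(U^2-\omega E^2)\,\partial_r\ln\rho&=(1+\omega)\Big(\frac{g'}2-\frac{2U^2}{r}\Big)+\lambda(1-\omega)\frac{UE}{g}.\label{rhoeq}
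\end{align}
Eqs. \eqref{Ueq} and \eqref{Eeq} preserve $E^2-U^2=g$. They are nonsingular at the horizons, where $U^2-\omega E^2=(1-\omega)U^2>0$. So $U$ and $E$ continue analytically across both.

In the chart $(t\mp x,r)$ the 4-velocity has components $\big(1/(E\pm U),\,U\big)$, and the last term of Eq. \eqref{rhoeq} is replaced by $\lambda(U\pm\omega E)/(E\pm U)$. The upper sign is nonsingular at $r_c$ and the lower sign at $r_e$. Hence $u^\mu$ and $\ln\rho$ are analytic on the horizons.

Beyond the horizons $g<0$, and we may write $|U|=\sqrt{-g}\cosh\psi$ and $E/U=\tanh\psi$. Then
\begin{equation}\label{psi}
(1-\omega\tanh^2\psi)\,g\,\psi'=\mu(1-\tanh^2\psi)-G\tanh\psi,\qquad
|\psi'|\leq\frac{|\mu|+|G|}{(1-\omega)|g|}.
\end{equation}
The solution therefore continues to all of $a<r<r_e$ and $r>r_c$, and Eq. \eqref{rhoeq} gives $\rho$ there.
\end{proof}

\subsection{Mass Evolution}

The outward energy flux through a sphere is $4\pi r^2T^r{}_t=4\pi(1+\omega)\rho_0e^{-\lambda\tau}J$. On the event horizon $\tau$ equals the advanced time up to a constant. The accretion rate of a regular flow is thus
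\begin{equation}\label{Mdot}
\dot M=4\pi(1+\omega)\rho_0\,|J(r_e)|\,e^{-\lambda\tau}.
\end{equation}
Let $\dot M_c>0$ be the corresponding flux through the cosmological horizon. Integration of Eq. \eqref{Jr} at fixed $\tau$ yields
\begin{equation}\label{balance}
\dot M+\dot M_c=\lambda\int_{r_e}^{r_c}4\pi r^2\rho\,dr .
\end{equation}
Every regular flow therefore has $\lambda>0$. The energy absorbed after a given time is $\dot M/\lambda$, which is less than the fluid mass then lying between the horizons.

\subsection{Critical Accretion}

\subsubsection{Sonic points}

A $C^1$ solution of Eq. \eqref{ode} can have $v=\pm c$ only where $N=0$, that is, where $G=\mp m$. Such a point is an equilibrium of the planar system $\dot x=\omega-v^2$, $\dot\chi=N$. Linearization shows that the slopes $s=d\chi/dx$ of the eigendirections satisfy
\begin{equation}\label{slopes}
s^2-\frac\lambda2\,s+\frac{G_x}{2(1-\omega)}=0 ,
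\end{equation}
and that the eigenvalues are $\mp2c(1-\omega)s$. When the roots are real we call them $s_-\leq s_+$. We use three classical facts \cite{Hille,DLA,Arnold}.

\begin{enumerate}
\item[(F1)] (Briot-Bouquet.) An analytic equation $\xi\,dz/d\xi=bz+O(|\xi|+z^2)$ has a unique analytic solution with $z(0)=0$ if $b$ is not a positive integer. This solution depends analytically on parameters. At a sonic point $x_s$, put $\xi=x-x_s$ and $\chi=\pm\chi_c+\xi(s+z)$, with $s\neq0$ a root of Eq. \eqref{slopes}. Eq. \eqref{ode} then takes this form with $b=\tilde s/s-1$, where $\tilde s$ is the other root.

\item[(F2)] If $G_x<0$, the point is a saddle with exactly two solution curves through it, of slopes $s_-<0<s_+$. If $G_x=0$ and $\lambda>0$, an orbit tending to the point either has limiting slope $0$ or lies on the unique curve of slope $s_+=\lambda/2$. In both cases the curve of slope $s_+$ is analytic by (F1).

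\item[(F3)] (Poincar\'e.) If $0<s_-<s_+$ and $s_+/s_-$ is not an integer, the point is a node that can be linearized analytically. In linearizing coordinates $(\xi_1,\xi_2)$, the orbits of slope $s_-$ are $\xi_2=C|\xi_1|^{s_+/s_-}$.
\end{enumerate}

It is useful to rewrite Eq. \eqref{ode} as
\begin{equation}\label{split}
\chi_x=\mu\,\frac{v+1/c}{v+c}+\frac{v\,(G+m)}{\omega-v^2}.
\end{equation}
For $\mu>0$ the first term exceeds $\mu/c$ on $-c<v<1$, and it exceeds $\lambda/2$ on $-c<v<c$. Suppose that $|v|<c$ and $-m\leq G<0$. Then $\chi_x\geq\lambda/2$ for $v\geq0$ by Eq. \eqref{split}, and $\chi_x\geq\mu/\omega$ for $v<0$ by Eq. \eqref{ode}. This gives a fourth fact.

\begin{enumerate}
\item[(F4)] No solution stays subsonic on a half-line $x>x_0$ on which $-m\leq G<0$.
\end{enumerate}

\subsubsection{Existence of regular flows}

\begin{theorem}\label{T1}
Regular flows exist for every non-extremal KSK black hole and every $0<\omega<1$. The infimum $\lambda_*$ of their decay rates satisfies
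\begin{equation}\label{bound}
0<\lambda_*\leq\frac{1+\omega}{\sqrt\omega}\,\kappa_c .
\end{equation}
Moreover, at least one of the following holds.
\begin{enumerate}
\item[(A)] There is an analytic regular flow with $\lambda=\lambda_*$.
\item[(B)] For every finite $k$ there are $C^k$ regular flows with $\lambda$ arbitrarily close to $\lambda_*$. They are analytic except possibly on the outer sonic sphere.
\end{enumerate}
If $G'<0$ on $(r_e,r_c)$, then (A) holds.
\end{theorem}

The proof shoots outward from the inner sonic point. It identifies $\lambda_*$ as the supremum of the rates for which this solution stays subsonic up to the cosmological horizon.

\begin{proof}
\emph{Step 1: the inner branch.} Let $0<\mu<c\kappa_e$. By Lemma \ref{L1}(ii) there is exactly one point $x_1(\mu)$ with $G=m$, and it is a saddle. Let $v_\mu$ be the analytic solution through $(x_1,-c)$ with slope $s_+$.

For $x<x_1$ we have $G>m$ and $v_\mu<-c$. Eq. \eqref{ode} is invariant under $(x,v,G)\to(-x,-v,-G)$, so Eq. \eqref{split} gives $\chi_x\geq\mu/c$ there. Thus $v_\mu$ exists for all $x<x_1$ and satisfies the hypothesis of Lemma \ref{L2} as $x\to-\infty$.

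For $x>x_1$ we have $N=c(m-G)>0$ on the line $v=-c$, so the solution cannot return to that line. Let $(x_1,X(\mu))$ be the maximal interval on which it is subsonic. Since $J$ is monotone, $v_\mu$ has a limit at a finite $X$, and this limit must be $c$. On $v=c$ we have $N=c(m+G)$, and hence
\begin{equation}\label{hit}
X<\infty\quad\Longrightarrow\quad G(X)\geq-m .
\end{equation}

\emph{Step 2: the threshold.} The point $x_1$ decreases with $\mu$, and $N$ increases with $\mu$. By comparison, $v_\mu$ increases with $\mu$ wherever the solutions are subsonic. The set $\{\mu:X(\mu)=\infty\}$ is therefore an interval.

This interval contains all small $\mu$. Indeed, if $X<\infty$, Eq. \eqref{Jx} gives
\[
\Psi_c\,[W(x_1)+W(X)]\leq\frac\mu\omega\int_{x_1}^XW\,dx .
\]
By \eqref{hit}, both $x_1$ and $X$ would tend to the unique zero of $G$ as $\mu\to0$, and the inequality would fail. By (F4) the interval contains no $\mu>c\kappa_c$. Its upper end $\mu_*$ thus satisfies $0<\mu_*\leq c\kappa_c<c\kappa_e$. Let $\lambda_*$ and $m_*$ be the corresponding values.

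No regular flow has $0<\mu<\mu_*$. Its velocity would run from $-1$ to $1$ and could cross $-c$ only at $x_1$. By (F2) it would then coincide with $v_\mu$, which never reaches $c$. It remains to construct flows at or just above $\mu_*$.

\emph{Step 3: a comparison function.} As $\mu\uparrow\mu_*$, the functions $W\Psi(v_\mu)$ increase to a limit $J_*=W\Psi(v_*)$ on $(x_1(\mu_*),\infty)$, with $-c<v_*\leq c$. Passing to the limit in the integral form of Eq. \eqref{Jx} shows that $J_*$ is a $C^1$ solution for $\mu=\mu_*$. By continuous dependence, $v_*=v_{\mu_*}$ for $x<X(\mu_*)$. The gap $Z=W\Psi_c-J_*$ is nonnegative. Using $\mu S_c=m\Psi_c$, we find
\begin{equation}\label{gap}
Z_x=-\frac{W\Psi_c}{\omega}\,(G+m_*)-\frac{\mu_*W}{\omega}\,\big[S(v_*)-S_c\big],\qquad S(v_*)\geq S_c .
\end{equation}
We claim that
\begin{equation}\label{tail}
G\leq-m_*\quad\text{for all large }x .
\end{equation}
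Otherwise $G>-m_*$ for all large $x$, because $G$ is eventually monotone. Then $Z$ is eventually strictly decreasing, and hence positive. So $v_*$ is subsonic on a half-line, contrary to (F4).

Suppose that $x_2=X(\mu_*)$ is finite. Then $Z$ attains its minimum $0$ at $x_2$, and Eq. \eqref{gap} gives $G(x_2)=-m_*$. The same equation shows that $G+m_*$ cannot be positive just to the right of $x_2$. Being analytic and nonconstant, it is negative there, and $G_x(x_2)\leq0$. By (F2), only three cases can occur:
\begin{enumerate}
\item[(a)] $X(\mu_*)=x_2<\infty$, and the solution arrives with slope $s_+$;
\item[(b)] $X(\mu_*)=x_2<\infty$, $G_x(x_2)=0$, and the solution arrives with slope $0$;
\item[(c)] $X(\mu_*)=\infty$.
\end{enumerate}

\emph{Step 4: case (a).} The solution continues analytically into $v>c$, and $J=J_*$ at $x_2$. While $v>c$ we have $S(v)<S_c\leq S(v_*)$. Eq. \eqref{Jx} then shows that $J_*-J$ is strictly increasing, so $J<J_*\leq W\Psi_c$. The solution therefore never returns to $v=c$, and it exists for all $x>x_2$. Eqs. \eqref{split} and \eqref{tail} give $\chi_x\geq\mu_*/c$ for large $x$. Lemma \ref{L2} now proves (A).

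\emph{Step 5: the shape of $G$ in cases (b) and (c).} In case (b), $G+m_*$ is also negative just to the left of $x_2$, since otherwise Eq. \eqref{split} would give a slope of at least $\lambda_*/2$. So $x_2$ is a local maximum of $G$. By Lemma \ref{L1}(iii), $G$ decreases on $(x_2,\infty)$.

In case (c), $X(\mu)$ is finite for $\mu>\mu_*$, and it tends to infinity as $\mu\downarrow\mu_*$. So \eqref{hit} gives $G(\infty)\geq-m_*$. Together with \eqref{tail}, this shows that $G$ increases to $-m_*$ at infinity. In this case we put $x_2=\infty$.

In both cases $G$ increases somewhere, which proves the last statement of the theorem.

Let $s_0=\mu_*/(2c)$ and let $\epsilon>0$ be small. Choose $\bar x<x_2$ close enough to $x_2$ that $G_x>0$ on $[\bar x,x_2)$, and that $G_x\leq\epsilon$ and $G-G(\bar x)\leq\epsilon$ on $[\bar x,\infty)$. In case (b) we also require $\chi_c-\chi(\bar x)<s_0(x_2-\bar x)$ at $\mu=\mu_*$. This is possible because the limiting slope is zero.

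For $\mu$ slightly above $\mu_*$ there is a unique $x_n\in(\bar x,x_2)$ with $G=-m$, and
\begin{equation}\label{small}
\operatorname{sgn}(x-x_n)\,(G+m)\leq\epsilon\min(|x-x_n|,1)\qquad(x\geq\bar x).
\end{equation}
As $\mu\downarrow\mu_*$ we have $x_n\to x_2$ and $G_x(x_n)\to0$ through positive values. Hence $(x_n,c)$ is a node with $s_-\to0$ and $s_+\to\lambda_*/2\geq2s_0$. We may choose $\mu$ arbitrarily close to $\mu_*$ so that $s_-<s_0<s_+$ and $s_+/s_-$ is a non-integer larger than $k$.

\emph{Step 6: passage through the node.} Consider the line $\ell$ given by $\chi=\chi_c+s_0(x-x_n)$, restricted to $x\geq\bar x$, $x\neq x_n$ and $v>-c$. We estimate the second term of Eq. \eqref{split} on $\ell$. Where $v\leq0$, it is nonnegative. Where $v>0$, we have $|\omega-v^2|\geq C^{-1}\min(|x-x_n|,1)$ with $C$ depending only on $c$ and $s_0$, so the term is at least $-C\epsilon$ by \eqref{small}. The first term exceeds $2s_0$. If $C\epsilon<s_0$, solutions can therefore cross $\ell$ only upward as $x$ increases.

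For $\mu$ close to $\mu_*$, the solution $v_\mu$ is subsonic at $\bar x$ and lies above the line $\chi=\chi_c+s_0(x-x_n)$ there. In case (b) this follows by continuity, and in case (c) from $x_n\to\infty$. It stays above the line, and by \eqref{hit} it cannot reach $c$ before $x_n$. It must therefore enter the node with slope at most $s_0$, that is, with slope $s_-$.

On the supersonic side, take the orbit through a point of $\ell$ slightly to the right of $x_n$. This point lies between the two coordinate axes of (F3), so the orbit issues from the node into $v>c$ with slope $s_-$. For larger $x$ it stays above $\ell$, and so $\chi$ grows at least linearly. By (F3) the two pieces join to form a $C^k$ solution. Lemma \ref{L2} proves (B).
\end{proof}

Finite differentiability at a nodal sonic point, as in alternative (B), is familiar from self-similar collapse \cite{WS,OP}.

\section{Uniqueness and Stability of the Accretion}\label{S3}

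In this section we assume the monotonicity condition
\begin{equation}\label{mono}
G'<0\quad\text{on }(r_e,r_c).
\end{equation}
Explicit parameter ranges are given in Section \ref{S52}. A bar denotes the analytic flow of Theorem \ref{T1}, whose sonic points $x_1<x_2$ are now both saddles.

\begin{theorem}\label{T2}
Assume \eqref{mono}.

(i) The regular flow is unique up to the factor $\rho_0$. It has $\bar\chi_x>0$, and so exactly one stagnation sphere.

(ii) Let $I$ be a compact interval containing $[x_1,x_2]$ in its interior. There are $\delta_0,\gamma,C>0$ with the following property. Take $C^2$ radial data on $I$ at $t=0$ with
\[
\delta\equiv\big\|\big(\ln(\rho/\bar\rho),\,\chi-\bar\chi\big)\big\|_{C^1(I)}\leq\delta_0 .
\]
Then Eqs. \eqref{euler}, with no boundary conditions, have a unique classical solution on $I$ for all $t\geq0$. For some constant $K>0$ it satisfies
\[
\big\|\big(\ln(\rho/K\bar\rho),\,\chi-\bar\chi\big)(t)\big\|_{C^1(I)}\leq C\delta\,e^{-\gamma t}.
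\]
\end{theorem}

The proof occupies the rest of the section. Maximum principles for Riemann invariants are a known tool for nozzle flows \cite{CHLT}. Nonlinear stability of smooth transonic nonrelativistic nozzle flows was recently proved in \cite{OS}.

\subsection{Monotonicity of the Velocity}

Eq. \eqref{split} and its reflection give $\bar\chi_x>0$ outside $[x_1,x_2]$. At $x_1$ and $x_2$ the slope is $s_+>0$. At a zero of $\bar v$ the slope is $\mu/\omega>0$, so $\bar v$ changes sign exactly once.

Suppose that $\bar\chi_x$ vanishes in $(x_1,x_2)$. At such a point $\bar v\neq0$ and $(\omega-\bar v^2)\bar\chi_{xx}=\bar vG_x$. The first zero has $\bar\chi_{xx}\leq0$ and hence $\bar v>0$. The last zero has $\bar\chi_{xx}\geq0$ and hence $\bar v<0$. This is impossible, so $\bar\chi_x>0$ everywhere.

\subsection{Perturbation Equations and Uniqueness}

Let $R_\pm=\frac{c}{1+\omega}\ln\rho\pm\chi$. For any radial flow in the static region, Eqs. \eqref{euler} are equivalent to
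\begin{equation}\label{riemann}
(1\pm cv)\Big(\partial_tR_\pm\pm\frac{g'}2\Big)+(v\pm c)\,\partial_xR_\pm+\frac{2cg}{r}\,v=0 .
\end{equation}
Put $A=R_+-\bar R_+$ and $B=R_--\bar R_-$, so that $\chi-\bar\chi=(A-B)/2$.

If $\bar R_\pm$ is inserted in Eq. \eqref{riemann} and $v$ is left free, the left side is affine in $v$ and vanishes at $v=\bar v$. It therefore equals $\pm\beta_\pm(v-\bar v)$. Using Eqs. \eqref{rho} and \eqref{ode}, the coefficients are
\begin{equation}\label{beta}
\beta_\pm=(\bar\chi_x-\mu)\Big(1\mp\frac{\bar v}{c}\Big)\mp\frac Gc=\frac{m\mp G}{c\pm\bar v}.
\end{equation}
In each quotient the numerator and denominator have the same sign and a common simple zero. So $\beta_\pm$ are smooth and strictly positive. The exact perturbation equations are then
\begin{equation}\label{AB}
A_t+V_+A_x=b_+(B-A),\qquad B_t+V_-B_x=b_-(A-B),
\end{equation}
where
\[
V_\pm=\tanh(\chi\pm\chi_c),\qquad
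b_\pm=\frac{\beta_\pm}{2(1\pm cv)}\,\frac{v-\bar v}{\chi-\bar\chi}>0 .
\]
The $b_\pm$ are smooth functions of $x$ and $A-B$.

Suppose that $v<-c$ at the left end of $I$ and $v>c$ at the right end. Then all backward characteristics stay in $I$. Regard Eqs. \eqref{AB} as a linear system with given coefficients. Integration along characteristics shows that it preserves nonnegativity, and $A=B=\mathrm{const}$ is a solution. Consequently
\begin{equation}\label{maxp}
\max_I\{A,B\}\ \text{ is nonincreasing,}\qquad \min_I\{A,B\}\ \text{ is nondecreasing.}
\end{equation}
This holds for perturbations of any size.

Now take any regular flow, with rate $\tilde\lambda$. It satisfies the condition at the ends of $I$ when $I$ is large. Its $A$ and $B$ are linear in $t$ with slope proportional to $\lambda_*-\tilde\lambda$, so \eqref{maxp} forces $\tilde\lambda=\lambda_*$. Its velocity then crosses $-c$ only at $x_1$ and $c$ only at $x_2$, both times upward. By (F2) it equals $\bar v$. This proves part (i).

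\subsection{Decay of the Perturbations}

A classical solution exists locally in time and continues as long as its $C^1$ norm is bounded and both ends of $I$ remain supersonic outflows \cite{LiYu}. Define
\[
\mathcal O(t)=\max_I\{A,B\}-\min_I\{A,B\},\qquad \Pi(t)=\max_I\{|A_x|,|B_x|\}.
\]
By \eqref{maxp}, $|\chi-\bar\chi|\leq\mathcal O(0)/2$, so the outflow condition persists for small $\delta$. We work on a time interval on which $\Pi\leq\frac12\min_I\bar\chi_x$. There $V_\pm$ are uniformly Lipschitz in $x$, and $0<b_0\leq b_\pm\leq b_1$ with fixed constants.

\subsubsection{The oscillation}

We adapt Doeblin's argument for Markov processes. Fix $I_0=[y_1,y_2]$ with $x_1<y_1<y_2<x_2$. For small $\delta$ there is $V_0>0$ such that $V_+\geq V_0$ for $x\geq y_1$ and $V_-\leq-V_0$ for $x\leq y_2$. Let $T=|I|/V_0$.

Start at $(t_0+T,x)$ and follow the $+$ characteristic backward to time $t'$. Then follow the $-$ characteristic backward to time $t_0$, ending at $y(t')$. By the choice of $T$, we have $y(t_0)\leq y_1$ and $y(t_0+T)\geq y_2$. Also, $y$ is Lipschitz in $t'$ with a uniform constant $L$. For a nonnegative solution $(\hat A,\hat B)$ of the linear system \eqref{AB}, integration along these curves gives
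\[
\hat A(t_0+T,x)\geq b_0e^{-b_1T}\int_{t_0}^{t_0+T}\hat B(t_0,y(t'))\,dt'
\geq\frac{b_0e^{-b_1T}}{L}\int_{I_0}\hat B(t_0,y)\,dy
\]
for every $x\in I$. The same bound holds with $\hat A$ and $\hat B$ exchanged. Apply the exchanged bound on $[t_0+T,t_0+2T]$, and note that $\min\hat A$ decreases there by at most a factor $e^{-b_1T}$. We obtain a uniform $\eta>0$ with
\[
\min_I\{\hat A,\hat B\}(t_0+2T)\geq\eta\int_{I_0}\hat B(t_0,y)\,dy .
\]

Let $A_{\min}$ and $A_{\max}$ be the extrema in \eqref{maxp} at time $t_0$. Apply the last inequality to $(A-A_{\min},B-A_{\min})$ and to $(A_{\max}-A,A_{\max}-B)$, and add. The result is
\[
\mathcal O(t_0+2T)\leq(1-\eta|I_0|)\,\mathcal O(t_0).
\]
Hence $\mathcal O(t)\leq C\delta e^{-\gamma t}$ for some $\gamma>0$.

\subsubsection{The gradient}

Differentiating Eqs. \eqref{AB} gives, for $P=A_x$ and $Q=B_x$,
\[
P_t+V_+P_x=-(1-V_+^2)\,\chi_x\,P+b_+(Q-P)+(B-A)\frac{db_+}{dx},
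\]
and a corresponding equation for $Q$. Since $\chi_x\geq\frac12\min_I\bar\chi_x$, the damping coefficients $(1-V_\pm^2)\chi_x$ are at least some $\gamma_0>0$. The last term is bounded by $C\mathcal O$. Decrease $\gamma$ if necessary so that $\gamma<\gamma_0$.

Suppose that the maximum of $e^{\gamma t}\Pi$ over a time interval $[0,t_1]$ is attained at some $t>0$, say by $|P|$. At that point the term $b_+(Q-P)$ does not increase $|P|$, while $e^{\gamma t}|P|$ has nonnegative derivative along the characteristic. Therefore $(\gamma_0-\gamma)\Pi\leq C\mathcal O$ at that time. It follows that $\Pi(t)\leq C\delta e^{-\gamma t}$ on $[0,t_1]$.

For small $\delta$ this improves the assumed bound on $\Pi$, so the solution is global. By \eqref{maxp} and the decay of $\mathcal O$, both $A$ and $B$ converge exponentially to a single constant, which determines $K$. This proves Theorem \ref{T2}.

\section{Accretion onto a Small RNKSK Black Hole}\label{S4}

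Astrophysical black holes are much smaller than the cosmological horizon. For $\omega_q=-1$ and fixed $\omega$, condition \eqref{mono} fails in this limit. An analytic flow can still be obtained by perturbing the Hubble flow. The analogous limit for linear waves was studied in \cite{HX}.

\begin{theorem}\label{T3}
Let $\omega_q=-1$ and $\sigma=H^2$. Fix $a/M\geq0$ and $\omega\in(0,1)$ with $\omega\neq\frac23$. For all sufficiently small $MH$ there is an analytic regular flow with
\begin{equation}\label{rate}
\frac\lambda H=3(1+\omega)+\frac{4(1+\omega)\,\Gamma\!\left(1-\frac{3\omega}2\right)}{\sqrt\pi\,\omega^{3/2}\,\Gamma\!\left(-\frac{1+3\omega}2\right)}\,MH+O\big((MH)^{3/2}\big).
\end{equation}
The coefficient of $MH$ is zero for $\omega=\frac13$. As $MH\to0$, the velocity tends to $Hr$ locally uniformly on $0<Hr<1$.
\end{theorem}

In the proof we set $H=1$ and $\alpha=(1+3\omega)/2\in(\frac12,2)$. For $M=0$ we have $g=1-r^2$ and $G=-2\omega/r+(3\omega-1)r$. Eq. \eqref{ode} is then solved by the Hubble flow
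\[
v=r,\qquad E=1,\qquad \chi=x,\qquad \mu=3\omega .
\]
Its sonic point is $r=c$, where the roots of Eq. \eqref{slopes} are $1$ and $\alpha$. We match an outer and an inner solution at a small fixed radius $r_m<c$.

\subsection{The Outer Solution}

An outer sonic point $r_2$ with slope $s$ must satisfy $(1-\omega)\mu+cG(r_2)=0$ and Eq. \eqref{slopes}. At the Hubble flow, the Jacobian of these two equations with respect to $(\mu,r_2)$ is $-3(1-\omega)^2/(2c)\neq0$. They therefore determine $\mu$ and $r_2$ as analytic functions of $(s,M)$ near $(1,0)$.

The exponent $b$ in (F1) is close to $\alpha-1<1$. So there is an analytic solution $\chi_{\rm out}$ through the sonic point, depending analytically on $(s,M)$. The Hubble flow has no other sonic point and crosses $r=1$ regularly in Eqs. \eqref{Ueq} and \eqref{Eeq}. Hence, for $(s,M)$ near $(1,0)$, the solution extends inward to $r_m$ and outward through the cosmological horizon. In particular $\chi_{\rm out}/x\to\kappa_c$ as $x\to\infty$.

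\subsection{The Inner Solution}

For $M=0$, multiply Eq. \eqref{ode} by $r$ and apply (F1) at $r=0$, where $b=-2$. This gives a solution with $v=O(r)$ that is analytic in $r$ and $\mu$. Denote its flux by $J_0=O(r^3)$.

For $M>0$ let $\chi_{\rm in}$ be the solution $v_\mu$ of Step 1, with $\mu$ near $3\omega$. Rescaling $r$ by $M$ shows that its sonic radius is $r_1=O(M)$ and that $g(r_1)$ stays bounded away from zero. Since $g$ is concave in $\ln r$, it is bounded away from zero on $[r_1,c]$. We have $J(r_1)=O(M^2)$ and $E\geq\sqrt g$, so Eq. \eqref{Jr} gives
\begin{equation}\label{Jbound}
-CM^2\leq J\leq Cr^3
\end{equation}
for $r\in[r_1,c]$, as long as the solution is subsonic. Because $W\geq r^2$, it stays subsonic up to a small radius $r_m$ independent of $M$.

On $[\sqrt M,r_m]$ write Eq. \eqref{Jr} as $J'=\mathcal F(r,J,M)$. Here $\mathcal F$ is $r^2$ times an analytic function of $g$ and $J/r^2$ that is even in $J$. It depends on $M$ only through $M/r$. By \eqref{Jbound} we have $J/r^2=O(r)$, and in this range
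\[
\mathcal F_J,\ \mathcal F_M=O(r),\qquad \mathcal F_{JM},\ \mathcal F_{MM}=O(1),\qquad \mathcal F_{JJ}=O(r^{-2}).
\]
Let $J_1=O(r^2)$ solve $J_1'=\mathcal F_JJ_1+\mathcal F_M$ along $J_0$, with $J_1(0)=0$. Then $J_0+MJ_1$ satisfies the equation with error $O(M^2)$, and it differs from $J$ by $O(M^{3/2})$ at $r=\sqrt M$. Gronwall's inequality gives
\begin{equation}\label{Jexp}
J=J_0+MJ_1+O(M^{3/2})\quad\text{on }[\sqrt M,r_m],
\end{equation}
uniformly for $\mu$ near $3\omega$. Since $J_1=O(r^2)$ and $\partial_M\ln W=O(1/r)$, the first variation of $\chi_{\rm in}$ is bounded as $r\to0$.

\subsection{Matching}

Let $w$ be the first variation of $\chi$ about the Hubble flow under changes $\delta\mu$ and $\delta M$. Eq. \eqref{ode} gives
\begin{equation}\label{lin}
(\omega-r^2)w'+\Big[\frac{2\omega}r-(1-3\omega)r\Big]w
=\delta\mu+\delta M\Big[\frac{1+3\omega}{r(1-r^2)}+\frac{2(\omega-r^2)}{r(1-r^2)^2}\Big].
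\end{equation}
Put $y=r^2/\omega$. The homogeneous solution is $(1-y)^\alpha/r^2$. Substitution shows that the unique solution bounded at $r=0$ is
\begin{equation}\label{w}
w=\frac{\delta M}{r^2}\Big[\frac1{1-r^2}-(1-y)^\alpha\Big]+\frac{\delta\mu}{3\omega}\,r\,F(y),\qquad
F={}_2F_1\Big(1,1-\frac{3\omega}2;\frac52;y\Big).
\end{equation}
For $\omega\neq\frac23$ the series for $F$ has radius of convergence one, and its coefficients after the first have a single sign. By Pringsheim's theorem, $F$ is not analytic at $y=1$.

By Eq. \eqref{Jexp}, the mismatch at $r_m$ is a continuous function of $s$ of the form
\[
\chi_{\rm out}-\chi_{\rm in}=\Delta_0(s)+M\Delta_1(s)+O(M^{3/2}),
\]
with $\Delta_0$ and $\Delta_1$ analytic and $\Delta_0(1)=0$.

Suppose that $d\Delta_0/ds=0$ at $s=1$. Then $w=\partial_s\chi_{\rm out}$ agrees with the inner variation. It solves Eq. \eqref{lin} with $\delta M=0$, is bounded at $r=0$, and is analytic at $r=c$. Eq. \eqref{w} forces $\delta\mu=0$ and $w=0$. Then neither the sonic point nor the slope there changes to first order, which contradicts $\delta s=1$.

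So the derivative is nonzero. By the intermediate value theorem the mismatch vanishes at some $s=1+s_1M+O(M^{3/2})$. The matched solution is analytic, and Lemma \ref{L2} extends it to $\mathcal M$.

Its first variation is given by Eq. \eqref{w} with $\delta M=M$, and must be analytic at $y=1$. For $\omega=\frac13$ we have $\alpha=1$, which forces $\delta\mu=0$. Otherwise the connection formula \cite[15.3.6]{AS} gives the nonanalytic part of $F$ as
\[
\frac{\Gamma(5/2)\,\Gamma(-\alpha)}{\Gamma(1-3\omega/2)}\;y^{-3/2}(1-y)^\alpha .
\]
The two terms proportional to $(1-y)^\alpha$ in Eq. \eqref{w} cancel precisely when
\[
\delta\mu=\frac{4\,\Gamma(1-3\omega/2)}{\sqrt{\pi\omega}\;\Gamma(-\alpha)}\,M .
\]
With $\lambda=(1+\omega)\mu/\omega$ this is Eq. \eqref{rate}, and Theorem \ref{T3} is proved.

\section{Comparison and Consequences}\label{S5}

\subsection{Radial Velocity and Proper Energy Density}

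The finite values at $r=a$ in \cite{NHS} rest on two steps that we have avoided. The first is the expansion of $g$ for $r\gg a$, which is not valid at $r=a$. The second is the use of $(\rho u^\mu)_{;\mu}=0$ for the energy density. For $\omega\neq0$ this agrees with $(nu^\mu)_{;\mu}=0$ only if $\rho$ is constant along the flow. The same identification is discussed for a wormhole in \cite{Alencar}.

Finiteness nevertheless holds for every regular flow when $a>0$. We have
\[
g(a)=-\frac{2M}a-\sigma a^q<0,\qquad g'=\frac1{\sqrt{r^2-a^2}}+O(1)\quad(r\to a).
\]
So $g'$ and $G$ are integrable at $r=a$, and by Eq. \eqref{psi} the function $\psi$ has a finite limit. Hence $U$ and $E$ have finite limits $U_a$ and $E_a$, with
\begin{equation}
U_a\leq-\sqrt{2M/a+\sigma a^q}.
\end{equation}
The fluid therefore reaches the spacelike surface $r=a$ in finite proper time and with nonzero radial velocity.

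Since $U^2-\omega E^2\geq|g|$, Eq. \eqref{rhoeq} is also integrable. As $dt/dr=E/(gU)$ is bounded near $r=a$, the density has a finite positive limit along each flow line. The expansion $u^\mu{}_{;\mu}=-u^\mu\partial_\mu\ln n$, however, is
\begin{equation}
u^\mu{}_{;\mu}=\frac{|U_a|}{2(U_a^2-\omega E_a^2)\sqrt{r^2-a^2}}+O(1),
\end{equation}
which diverges. This is the fluid counterpart of the curvature singularity discussed in \cite{BSV}. It is absent for the truncated metric, so the Reissner-Nordstr\"om analogy of \cite{NHS} does not extend to the central 2-sphere.

\subsection{Range of the Stability Theorem}\label{S52}

In the extremal limit the static region shrinks to a point where $g=g'=0$ and $G'=\frac12(1-\omega)g''<0$. So for each $\omega$ and $\omega_q$, condition \eqref{mono} holds sufficiently near extremality. Further ranges follow from Eq. \eqref{Gprime}. All its terms containing $a$ are negative, so the criteria below hold for every $a$.

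\subsubsection{RNKSK case with $\omega_q=-1$}

Here $r^2G'\leq2\omega-2(1+3\omega)M/r-(1-3\omega)\sigma r^2$. By the inequality of arithmetic and geometric means, \eqref{mono} holds if
\begin{equation}
8\omega^3<27(1+3\omega)^2(1-3\omega)\,\sigma M^2 .
\end{equation}

Some hypothesis is needed for uniqueness. For small $MH$ and $\omega>\frac19$, $\omega\neq\frac23$, the rate \eqref{rate} exceeds the bound \eqref{bound}. Theorems \ref{T1} and \ref{T3} then give different regular flows.

\subsubsection{IKSK case with $\omega_q=-\frac23$}

Here $r^2G'\leq2\omega-2(1+3\omega)M/r$ and $r_c<1/\sigma$. So \eqref{mono} holds if
\begin{equation}
\omega\leq(1+3\omega)\,\sigma M .
\end{equation}
In both cases, every non-extremal black hole is covered for sufficiently small $\omega$.

\subsection{Mass Accretion Rate}

Consider the flow of Theorem \ref{T3}. Far from the hole $E\to1$ as $MH\to0$, so $\rho_{\rm amb}=\rho_0e^{-\lambda\tau}$ is the ambient density. In the variable $r/M$, Eqs. \eqref{ode}, \eqref{Ueq} and \eqref{Eeq} tend to the steady equations with $\sigma=0$. Their sonic point is a saddle at the minimum of $W$.

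The separatrix depends continuously on the parameters. Hence $|J(r_e)|/M^2$ tends to $\Psi_c\min W/M^2$, evaluated at $\sigma=0$. For $a=0$ the minimum is at $r=(1+3\omega)M/(2\omega)$. Expanding it in $a/M$ and using Eq. \eqref{Mdot}, we obtain
\begin{equation}
\lim_{MH\to0}\frac{\dot M}{M^2\rho_{\rm amb}}
=\frac{\pi(1+\omega)(1+3\omega)^{\frac{1+3\omega}{2\omega}}}{\omega^{3/2}}
\left[1+\frac{\omega}{1+3\omega}\,\frac{a^2}{M^2}+O\Big(\frac{a^4}{M^4}\Big)\right].
\end{equation}
The prefactor is the known steady Schwarzschild rate \cite{BDE}. Inserting the decaying cosmological density into the steady formula is thus justified, for these flows, as the limit of an exact solution. The quantum correction increases the rate.

The mass law quoted in \cite{NHS} holds the ambient density fixed and diverges in finite time. For a regular flow, Eq. \eqref{balance} instead bounds the total accreted energy by the fluid mass initially between the horizons.

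\section{Summary and Conclusions}\label{S6}

Steady accretion cannot be regular on both future horizons of a KSK black hole. We have shown that an exponentially decaying density removes this obstruction, for every non-extremal black hole of the family and every $0<\omega<1$. The resulting exact flows fall inward through one sonic sphere and escape outward through another. They need no outer cutoff. They reach the central 2-sphere with finite velocity and density but with infinite expansion.

When $G$ is decreasing, the flow is unique and analytic, and small radial perturbations decay exponentially without forming shocks. For small black holes with a cosmological constant and $\omega\neq\frac23$, an analytic flow connects Michel accretion with the Hubble flow and has the decay rate \eqref{rate}.

Outside these two regimes we have proved existence in every class $C^k$, but not analyticity on the outer sonic sphere. We have not proved stability of the flows of Theorem \ref{T3}. Non-radial perturbations and the self-gravity of the fluid also remain to be treated.

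\end{document}
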